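\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,mathrsfs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Cub}{\mathrm{Cub}}
\newcommand{\Gal}{\mathrm{Gal}}
\newcommand{\GCH}{\mathsf{GCH}}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\cf}{cf}
\DeclareMathOperator{\otp}{otp}
\DeclareMathOperator{\crit}{crit}
\DeclareMathOperator{\Add}{Add}
\DeclareMathOperator{\Col}{Col}

\title{Non-Galvin ultrafilters from isolated points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Benhamou, Garti, Gitik and Poveda
that, from $o(\kappa)\geq 2$, one can force a $\kappa$-complete non-Galvin
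ultrafilter which contains the club filter and concentrates on singular
cardinals. We also simplify their constructions of non-Galvin filters under
$\GCH$ and of a failure of Galvin's property at $\aleph_{\omega+1}$.
\end{abstract}
\maketitle

\section{Introduction}

A filter $\mathscr F$ over a regular cardinal $\kappa$ is \emph{Galvin}, in
symbols $\Gal(\mathscr F,\kappa,\kappa^+)$, if from every $\kappa^+$-sequence
of members of $\mathscr F$ one can select $\kappa$ terms whose intersection
is still in $\mathscr F$. Galvin proved that normal filters have this
property when $\kappa^{<\kappa}=\kappa$ \cite{BHM}. Abraham and Shelah
\cite{AS} showed that the arithmetic assumption cannot be dropped. Neither can
normality, even for $\kappa$-complete ultrafilters containing the club filter.
Benhamou, Garti and Shelah \cite{BGS} forced a counterexample from a
supercompact cardinal. Benhamou and Gitik \cite{BG} then forced one,
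concentrating on regular cardinals, from a measurable.

Benhamou, Garti, Gitik and Poveda \cite{BGGP} found the exact hypothesis for
a counterexample concentrating on singular cardinals. They proved that
$o(\kappa)\geq2$ suffices \cite[Theorem~2.4]{BGGP} and, following Mitchell,
that it is optimal. Our main purpose is to give a simpler proof of
sufficiency. Their proof, the only one we know of, starts with Gitik's
iteration of Prikry forcings \cite{Git86,Git99} and compares the resulting
ultrapower with an iterated ultrapower of length $\omega$. A second iteration
then adds slim Kurepa trees. The embeddings are lifted through it by building
and altering infinitely many generic filters and passing to a direct limit.

\smallskip

The paper has three parts, the first (\S\ref{ultra}) being the main one.
There we use a single iteration, which does nothing at $\kappa$, and a single
recursion of length $\kappa^+$. No Kurepa trees or infinite iterated
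ultrapowers appear, and no generic filter has to be built or altered. The new
point is the witness to the failure of Galvin's property. We add a Cohen set
$D_\alpha\subseteq\alpha^+$ for each inaccessible $\alpha<\kappa$ and consider
the sets
\[
A_\theta=\{\alpha<\kappa\mid h_\theta(\alpha)\text{ is an isolated point of }
D_\alpha\},
\]
where $h_\theta$ is the $\theta$-th canonical function. These sets cannot have
large intersections, because a limit of points of $D_\alpha$ is not isolated.
They are put into the ultrafilter by extending a Cohen condition with a block
of zeros followed by a one.

Several ingredients are borrowed. The iteration scheme and the use of master
sequences to extend measures are due to Gitik \cite{Git86,Git10}. The idea of
using a two-step ultrapower, and of prescribing Cohen values along a cofinal
copy of $\kappa^+$, comes from \cite{BG}. Our witness plays the role of the
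Kurepa trees of \cite{BGS} and of the thin diamond sequences of Benhamou and
Goldberg \cite{BGo}, with isolation in place of a bound on cardinality.

\smallskip

The other two parts are short and independent of the first. In
\S\ref{filters} we construct in $\mathsf{ZFC}$ a $\kappa$-complete non-Galvin
filter extending the club filter, over any regular uncountable $\kappa$. This
implies \cite[Theorem~3.5]{BGGP}, which used supercompactness and Radin
forcing. Benhamou \cite{Ben} had already obtained such filters from
$\diamondsuit(\kappa)$. In \S\ref{strength} we derive the failure at
$\aleph_{\omega+1}$ \cite[Theorem~5.6]{BGGP} from the constructions of Woodin
and of Abraham and Shelah, which we quote. We do not revisit \cite[\S4]{BGGP}
or the global failure of \cite[Theorem~5.5]{BGGP}. No lemma of \cite{BGGP} is
used in our proofs.

\subsection{Notation}
As in \cite{BGGP}, $p\leq q$ means that $q$ is the stronger condition,
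$\Cub_\kappa$ is the club filter, and
$E^\lambda_\mu=\{\alpha<\lambda\mid\cf(\alpha)=\mu\}$. A forcing is
\emph{$\mu$-closed} if increasing sequences of length less than $\mu$ have
upper bounds. An ordinal $\gamma$ is an \emph{isolated point} of a set of
ordinals $D$ if $\gamma\in D$ and $\sup(D\cap\gamma)<\gamma$. Recall that every
measurable $\mu$ has a normal measure in whose ultrapower $\mu$ is not
measurable, namely one of Mitchell order $0$.

\section{Ultrafilters without Galvin's property}\label{ultra}

\subsection{Concentrating on singular cardinals}

\begin{theorem}\label{main}
Assume $\GCH$ and $o(\kappa)\geq2$. In some $\kappa$-cc generic extension
there is a $\kappa$-complete ultrafilter $W$ over $\kappa$ such that
$\Cub_\kappa\subseteq W$, $E^\kappa_\omega\in W$, and
$\Gal(W,\kappa,\kappa^+)$ fails.
\end{theorem}

For $\kappa\leq\theta<\kappa^+$ fix in $V$ a bijection
$e_\theta\colon\kappa\to\theta$, and let
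\[
h_\theta(\alpha)=\otp(e_\theta[\alpha])\qquad(\alpha<\kappa).
\]
All the forcing is contained in the next lemma.

\begin{lemma}\label{mainlemma}
Assume $\GCH$ and let $U$ be a normal measure over $\kappa$. There is a
$\kappa$-cc generic extension $V[G]$ in which every $V$-measurable
$\alpha<\kappa$ has cofinality $\omega$, and which contains a $\kappa$-complete
ultrafilter $W\supseteq U$, sets of ordinals
$\langle D_\alpha\mid\alpha<\kappa\rangle$ and a club $C\subseteq\kappa^+$ such
that
\[
A_\theta:=\{\alpha<\kappa\mid h_\theta(\alpha)\text{ is an isolated point of }
D_\alpha\}\in W
\]
for every $\theta\in C\cap E^{\kappa^+}_\kappa$.
\end{lemma}

We begin by explaining why the lemma suffices.

\begin{proof}[Proof of Theorem~\ref{main}]
Since $o(\kappa)\geq2$, some normal measure $U$ concentrates on measurable
cardinals. Apply the lemma to $U$ and work in $V[G]$. As $W\supseteq U$, we
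have $E^\kappa_\omega\in W$. By the $\kappa$-cc every club of $\kappa$ contains
a club from $V$, so $\Cub_\kappa\subseteq W$.

The set $T=C\cap E^{\kappa^+}_\kappa$ has size $\kappa^+$. We show that
$\langle A_\theta\mid\theta\in T\rangle$ witnesses the failure of Galvin's
property. Let $I\subseteq T$ have size $\kappa$, let
$\langle\theta_\xi\mid\xi<\kappa\rangle$ list its first $\kappa$ elements in
increasing order, and put $\theta=\sup_{\xi<\kappa}\theta_\xi$. Then
$\theta\in T$. For club many $\alpha<\kappa$, the set $x=e_\theta[\alpha]$
satisfies
\[
x\subseteq\bigcup_{\xi<\alpha}\theta_\xi
\qquad\text{and}\qquad
\forall\xi<\alpha\ \bigl(\theta_\xi\in x\text{ and }
x\cap\theta_\xi=e_{\theta_\xi}[\alpha]\bigr).
\]
For such $\alpha$, the ordinals $h_{\theta_\xi}(\alpha)=\otp(x\cap\theta_\xi)$,
$\xi<\alpha$, are smaller than $h_\theta(\alpha)=\otp(x)$ and have it as their
supremum. If they all belong to $D_\alpha$, then $h_\theta(\alpha)$ is not an
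isolated point of $D_\alpha$. Hence
$A_\theta\cap\bigcap_{\xi<\kappa}A_{\theta_\xi}$ is nonstationary. Since $W$
contains $A_\theta$ and all clubs, $\bigcap_{\eta\in I}A_\eta\notin W$.
\end{proof}

\subsection{The iteration}
A forcing $(\mathbb Q,\leq,\leq^*)$, with ${\leq^*}\subseteq{\leq}$, is of
\emph{Prikry type} if, for every statement of its forcing language, every
condition has a $\leq^*$-extension deciding it.

We recall Gitik's Easton-support iteration of such forcings. A condition
$p\in\mathbb P_\beta$ is a function whose domain is a set of nontrivial stages
below $\beta$, bounded below every inaccessible ${\leq}\,\beta$, such that
$p\restriction\gamma\in\mathbb P_\gamma$ forces
$p(\gamma)\in\dot{\mathbb Q}_\gamma$ for each $\gamma\in\dom(p)$. We let
$p\leq q$ if $\dom(p)\subseteq\dom(q)$ and $q\restriction\gamma$ forces
$p(\gamma)\leq q(\gamma)$ for all $\gamma\in\dom(p)$, and forces
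$p(\gamma)\leq^*q(\gamma)$ for all but finitely many of them. We let
$p\leq^*q$ if there are no exceptions. The only result we quote for
Theorem~\ref{main} is the following standard one.

\begin{fact}[{\cite[\S6.3]{Git10}; see also \cite[\S2]{GK}}]\label{gitik}
Every such iteration is of Prikry type. Suppose that $\mu$ is Mahlo and
$|\mathbb P_\gamma|<\mu$ for all $\gamma<\mu$. Then $\mathbb P_\mu$ is
$\mu$-cc and may be taken to be a subset of $V_\mu$. For $\beta>\mu$, the
quotient of $\mathbb P_\beta$ by a $\mathbb P_\mu$-generic filter is the
iteration, of the same kind, of the stages in $[\mu,\beta)$.
\end{fact}

Assume $\GCH$ for the rest of this section.

\begin{definition}\label{iteration}
$\mathbb P_\kappa$ is the iteration whose nontrivial stages are the following.
\begin{enumerate}
\item If $\alpha<\kappa$ is measurable in $V$, then $\dot{\mathbb Q}_\alpha$ is
Prikry forcing with some normal measure over $\alpha$ in
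$V^{\mathbb P_\alpha}$.
\item If $\alpha<\kappa$ is inaccessible in $V$, then
$\dot{\mathbb Q}_{\alpha+1}$ is the Cohen forcing $\Add(\alpha^+,1)$. Its
conditions are functions from ordinals below $\alpha^+$ to $2$, and both
$\leq$ and $\leq^*$ are inclusion.
\end{enumerate}
\end{definition}

For inaccessible $\alpha$ we have $|\mathbb P_\alpha|\leq\alpha$, so
$\mathbb P_{\alpha+1}$ is $\alpha^+$-cc and preserves $\alpha^+$. The measures
required in (1) will come from Claim~\ref{measure} below.

Suppose that $\mu\leq\kappa$ and that $\mathbb P_\mu$ has been defined. Let
$j\colon V\to M$ be a definable elementary embedding, and $\delta$ an ordinal,
such that
\begin{equation}\tag{$*$}
\crit(j)=\mu,\quad {}^\mu M\subseteq M,\quad
\mu\text{ is not measurable in }M,\quad \mu\leq\delta<j(\mu).
\end{equation}
Let $G\subseteq\mathbb P_\mu$ be generic. In $M$, the poset $j(\mathbb P_\mu)$
is an iteration as in Definition~\ref{iteration} which begins with
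$\mathbb P_\mu$. Put $\mathbb R=j(\mathbb P_\mu)/G$. Since $j$ fixes every
condition of $\mathbb P_\mu$, any $\mathbb R$-generic $H$ yields an elementary
extension $j^+\colon V[G]\to M[G*H]$ of $j$. Thus, for $X\subseteq\mu$ in
$V[G]$, we may regard ``$\delta\in j^+(X)$'' as a statement of the forcing
language of $\mathbb R$ over $M[G]$. Formally it is
``$\delta\in j(\dot X)$'', and the choice of the name $\dot X$ for $X$ does
not matter.

In $V[G]$, the order $(\mathbb R,\leq^*)$ is $\mu^+$-closed. Indeed, by the
$\mu$-cc, a $\leq^*$-increasing sequence of length less than $\mu^+$ belongs to
$M[G]$. Stage $\mu$ is trivial by $(*)$, and at each later stage $\leq^*$ is
$\mu^+$-closed. So we get a $\leq^*$-upper bound by taking the union of the
domains, intersecting the measure-one sets at Prikry coordinates, and taking
unions at Cohen coordinates. Its domain is Easton, as it is a union of at most
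$\mu$ Easton sets lying above $\mu$. We call this bound the \emph{limit} of the
sequence. The limit of the empty sequence is the empty condition.

In $V[G]$ we have $2^\mu=\mu^+$, so let
$\langle X_\theta\mid\theta<\mu^+\rangle$ enumerate $\mathcal P(\mu)$. A
\emph{master sequence} is a $\leq^*$-increasing sequence
$\langle r_\theta\mid\theta<\mu^+\rangle\in V[G]$ of conditions in $\mathbb R$
such that $r_\theta$ decides ``$\delta\in j^+(X_\theta)$''. Master sequences
exist, by closure and the Prikry property.

\begin{claim}\label{measure}
For any master sequence,
\[
W=\{X\subseteq\mu\mid\exists\theta<\mu^+\ r_\theta\Vdash\delta\in j^+(X)\}
\]
is a nonprincipal $\mu$-complete ultrafilter in $V[G]$. It contains every
$X\in\mathcal P(\mu)^V$ with $\delta\in j(X)$.
\end{claim}

\begin{proof}[Proof of claim]
The $r_\theta$ form a chain and decide all the relevant statements, so $W$ is
an ultrafilter. Let $\nu<\mu$ and let $Y_\xi\in W$ for $\xi<\nu$. By the
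regularity of $\mu^+$, a single $r_\theta$ forces $\delta\in j^+(Y_\xi)$ for
all $\xi<\nu$. Since $\nu<\crit(j)$, it forces
$\delta\in j^+(\bigcap_{\xi<\nu}Y_\xi)$. The last assertion holds because
$j^+$ extends $j$. As $\delta\geq\mu$, it shows that $W$ is nonprincipal.
\end{proof}

If $\alpha<\kappa$ is measurable, apply the claim with $\mu=\delta=\alpha$ to
the ultrapower by a measure of order $0$. It shows that $\alpha$ is measurable
in $V^{\mathbb P_\alpha}$. The recursion in Definition~\ref{iteration} can
therefore be carried out.

\subsection{The ultrafilter}

\begin{proof}[Proof of Lemma~\ref{mainlemma}]
Let $G\subseteq\mathbb P_\kappa$ be generic. The forcing is $\kappa$-cc and
adds a Prikry sequence to every measurable $\alpha<\kappa$. For $\alpha$
inaccessible in $V$, let $D_\alpha\subseteq\alpha^+$ be the set on which the
Cohen function added at stage $\alpha+1$ takes the value $1$. For other
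$\alpha$, let $D_\alpha=\emptyset$.

In $V$, let $i\colon V\to N$ be the ultrapower by a normal measure of order $0$
over $\kappa$. Let $k\colon N\to M$ be the ultrapower of $N$ by $i(U)$, and put
\[
j=k\circ i,\qquad\delta=i(\kappa)=\crit(k).
\]
Then $(*)$ holds with $\mu=\kappa$, since $M\subseteq N$ and both models are
closed under $\kappa$-sequences. Also, $\delta$ is inaccessible in $M$. We
need four observations.
\begin{enumerate}
\item[(a)] If $X\in U$, then $\delta\in j(X)$, by the normality of $i(U)$.
\item[(b)] $j(h_\theta)(\delta)=i(\theta)$. Indeed,
$j(e_\theta)[\delta]=k\bigl[i(e_\theta)[\delta]\bigr]=k[i(\theta)]$, and this
set has order type $i(\theta)$.
\item[(c)] $(\delta^+)^M=(\delta^+)^N=i(\kappa^+)=\sup i[\kappa^+]$. The last
equality holds because every function from $\kappa$ to $\kappa^+$ is bounded.
\item[(d)] If $\cf(\theta)=\kappa$, then $\sup i[\theta]<i(\theta)$, because
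$\kappa=\crit(i)$.
\end{enumerate}

Work in $V[G]$ with $\mathbb R=j(\mathbb P_\kappa)/G$. For $r\in\mathbb R$, the
coordinate $r(\delta+1)$ is a name for a function from an ordinal below
$(\delta^+)^M$ to $2$. We take it to be empty if $\delta+1\notin\dom(r)$. The
forcing below stage $\delta+1$ is $\delta^+$-cc in $M[G]$. So by (c) there is a
least ordinal $\ell(r)<\kappa^+$ such that
\[
r\restriction(\delta+1)\Vdash\dom(r(\delta+1))\leq i(\ell(r)).
\]

We define a master sequence by recursion. Given
$\langle r_\eta\mid\eta<\theta\rangle$, let $s$ be its limit. Call $\theta$
\emph{active} if $\cf(\theta)=\kappa$ and $\ell(r_\eta)<\theta$ for all
$\eta<\theta$. If $\theta$ is not active, let $s'=s$. If $\theta$ is active,
then $s(\delta+1)$ names the union of the $r_\eta(\delta+1)$, so by (d)
\[
s\restriction(\delta+1)\Vdash\dom(s(\delta+1))\leq\sup i[\theta]<i(\theta).
\]
In this case obtain $s'\geq^*s$ by extending the Cohen condition
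$s(\delta+1)$ with zeros up to $i(\theta)$ and with a one at $i(\theta)$. In
either case, choose $r_\theta\geq^*s'$ deciding ``$\delta\in j^+(X_\theta)$''.

Let $W$ be the ultrafilter given by Claim~\ref{measure}. It extends $U$ by (a).
The set
\[
C=\{\theta<\kappa^+\mid\forall\eta<\theta\ \ \ell(r_\eta)<\theta\}
\]
is a club, and every $\theta\in C\cap E^{\kappa^+}_\kappa$ is active. For such
$\theta$, the condition $r_\theta$ forces that $i(\theta)$ is an isolated point
of the Cohen set added at stage $\delta+1$. That set is the $\delta$-th term of
$j^+(\langle D_\alpha\mid\alpha<\kappa\rangle)$. By (b), this says exactly that
$r_\theta\Vdash\delta\in j^+(A_\theta)$. Hence $A_\theta\in W$.
\end{proof}

\begin{remark}
The same forcing treats regular cardinals, starting from $\GCH$ and one
measurable. Take $U$ of order $0$, so that it concentrates on non-measurable
Mahlo cardinals $\alpha$. Such an $\alpha$ stays regular: $\mathbb P_\alpha$ is
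$\alpha$-cc, and the quotient is of Prikry type with $\alpha^+$-closed
$\leq^*$. So $W$ is a non-Galvin ultrafilter containing $\Cub_\kappa$ and
concentrating on regulars, as in \cite{BG} and \cite[Theorem~2.2]{BGGP}.
\end{remark}

\section{Filters without Galvin's property}\label{filters}

In \cite[\S3]{BGGP} and \cite{Ben}, non-Galvin filters are generated by
independent families. An almost disjoint family does the same job. By spreading
it over disjoint stationary sets, we can also include the clubs.

\begin{theorem}\label{zfc}
Every regular uncountable $\kappa$ carries a $\kappa$-complete filter
$\mathscr F\supseteq\Cub_\kappa$ for which
$\Gal(\mathscr F,\kappa,\kappa^+)$ fails.
\end{theorem}

\begin{proof}
Let $\langle S_\beta\mid\beta<\kappa\rangle$ be pairwise disjoint stationary
subsets of $\kappa$. Let $\langle X_\alpha\mid\alpha<\kappa^+\rangle$ be
unbounded subsets of $\kappa$ with pairwise bounded intersections. Put
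$B_\alpha=\kappa\setminus\bigcup_{\beta\in X_\alpha}S_\beta$. Let $\mathscr F$
consist of the subsets of $\kappa$ that contain a set of the form
\[
Y=C\cap\bigcap_{\alpha\in J}B_\alpha,\qquad
C\text{ a club},\quad J\in[\kappa^+]^{<\kappa}.
\]
Given such a $Y$ and $\gamma\in\kappa^+\setminus J$, use the regularity of
$\kappa$ to pick $\beta\in X_\gamma\setminus\bigcup_{\alpha\in J}X_\alpha$. Any
point of $C\cap S_\beta$ lies in $Y\setminus B_\gamma$. Thus $\mathscr F$ is a
proper $\kappa$-complete filter, and each of its members is contained in
$B_\gamma$ for fewer than $\kappa$ indices $\gamma$.
\end{proof}

Under $\GCH$ these filters are not normal, by Galvin's theorem. Hence the
conclusion of \cite[Theorem~3.5]{BGGP} holds in every model of $\GCH$.

\section{The club filter over $\aleph_{\omega+1}$}\label{strength}

In \cite[\S5]{BGGP} the Abraham--Shelah forcing is iterated over the
inaccessibles up to $\kappa$, and an embedding is lifted through this
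iteration. For the local result it is enough to use the distributive part of
that forcing once, over a known model.

\begin{theorem}\label{local}
Assume $\GCH$. Let $j\colon V\to M$ be the ultrapower by a
$(\kappa,\kappa^{++})$-extender, with ${}^\kappa M\subseteq M$ and
$(\kappa^{++})^M=\kappa^{++}$. In some generic extension $\aleph_\omega$ is a
strong limit and
$\Gal(\Cub_{\aleph_{\omega+1}},\aleph_{\omega+1},\aleph_{\omega+2})$ fails.
\end{theorem}

The hypothesis can be forced from $o(\kappa)=\kappa^{++}$ \cite{Git89}. We
quote three results, on all of which the proof in \cite{BGGP} also rests.
\begin{enumerate}
\item (Woodin \cite[\S25]{Cum}, in the form due to Ben Shalom \cite{BS}.)
Under the hypothesis of Theorem~\ref{local}, let $G*c$ be generic for the usual
Easton iteration of $\Add(\alpha,\alpha^{++})$ over the inaccessibles
$\alpha\leq\kappa$, where $c$ is the generic at $\kappa$. Then $j$ extends
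definably in $V[G*c]$ to an elementary embedding $j\colon V[G*c]\to M^*$, where
$M^*=M[j(G*c)]$.
\item (Abraham and Shelah \cite[\S1]{AS}.) If $\kappa^{<\kappa}=\kappa$ and
$2^\kappa=\kappa^+$, then $\Add(\kappa,\kappa^{++})$ forces that there is a
cardinal-preserving poset $\mathbb Q$ which adds no $\kappa$-sequences of
ordinals and forces $\neg\Gal(\Cub_{\kappa^+},\kappa^+,\kappa^{++})$.
\item (Prikry forcing with interleaved collapses; see \cite{Git89} and
\cite[\S8]{Cum}.) If $U$ is a normal measure over $\kappa$ and there is an
$M_U$-generic filter for $\Col(\kappa^{+3},{<}j_U(\kappa))^{M_U}$, then some
$\kappa^+$-cc forcing makes $\kappa=\aleph_\omega$ and keeps it a strong limit.
\end{enumerate}

\begin{proof}[Proof of Theorem~\ref{local}]
Work in the model $V^*=V[G*c]$ of (1), and let $U$ be the normal measure
derived from $j$. We first check, by standard arguments, the hypothesis of (3).

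Every member of $M^*$ has the form $j(f)(\alpha)$ with $f\in V^*$ and
$\alpha<\kappa^{++}$. By elementarity, $M_U$ satisfies $2^\kappa=\kappa^{++}$.
Since $M_U$ contains all subsets of $\kappa$, it computes $\kappa^{++}$
correctly. So the factor map $M_U\to M^*$ is the identity on $\kappa^{++}+1$.
It is therefore onto, whence $M^*=M_U$ and $j=j_U$.

In $M^*$, list the maximal antichains of
$\mathbb C=\Col(\kappa^{+3},{<}j(\kappa))^{M^*}$ as
$\langle Z_\beta\mid\beta<j(\kappa)\rangle$. For $f\in({}^\kappa\kappa)^V$,
consider the conditions which extend a member of $Z_{j(f)(\alpha)}$ for every
$\alpha<\kappa^{++}$. They form a dense set, by the closure of $\mathbb C$ in
$M^*$. There are only $\kappa^+$ such $f$, and $\mathbb C$ is $\kappa^+$-closed
in $V^*$, so some filter $K\in V^*$ meets all these dense sets. Every
$\beta<j(\kappa)$ has the form $j(f)(\alpha)$ for such $f$ and $\alpha$. Hence
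$K$ is $M^*$-generic.

In $V[G]$ the cardinal $\kappa$ is inaccessible and $2^\kappa=\kappa^+$. So we
may force over $V^*$ with the poset $\mathbb Q$ of (2). No $\kappa$-sequences
are added. Hence $U$ remains a normal measure, its ultrapower is unchanged up
to rank $j(\kappa)+1$, and $K$ remains generic over it. There are now clubs
$\langle C_\alpha\mid\alpha<\kappa^{++}\rangle$ of $\kappa^+$ such that each
club is contained in at most $\kappa$ of them.

Finally, force with the poset of (3). By the $\kappa^+$-cc, the cardinals
$\kappa^+$ and $\kappa^{++}$ are preserved, and every new club of $\kappa^+$
contains an old one. So the same sequence witnesses the failure of Galvin's
property at $\kappa^+=\aleph_{\omega+1}$.
\end{proof}

\end{document}
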